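\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Calabi-Yau components from large monomials]
{Calabi-Yau components of hypersurfaces from large monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leung and Wan showed that a suitable degenerating family of general
type hypersurfaces in $\CP^{n+1}$ is covered by $p_g$ open sets, each
of which is close to part of a Calabi-Yau hypersurface and carries one
member of a basis of holomorphic $n$-forms. We give a short elementary
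proof. The open sets are defined by inequalities between monomials,
and the combinatorics reduces to rounding the midpoint of two lattice
points. Neither amoebas nor pairs-of-pants are needed. The errors are
$O(1/t)$, uniformly on the algebraic torus.
\end{abstract}
\maketitle

\section{Introduction}
The holomorphic volume form of a Calabi-Yau manifold singles out its
special Lagrangian submanifolds, on which the approach of Strominger,
Yau and Zaslow \cite{SYZ} to mirror symmetry is built. A general type
hypersurface has many holomorphic forms of top degree, and all of them
have zeros. Leung and Wan \cite{LW} found that near a tropical limit
it nevertheless looks like a union of overlapping Calabi-Yau pieces,
with a preferred form on each piece. The picture to keep in mind is a
curve of genus $g$ whose handles move apart, each taking one
holomorphic $1$-form with it.

To state their theorem, we write the lattice points of the standard
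simplex of size $d$ homogeneously:
$$
\triangle_{d,\Z}=\Big\{j=(j_0,\ldots,j_{n+1})\in\Z_{\ge0}^{n+2}\,:\,
\sum_\alpha j_\alpha=d\Big\}.
$$
Let $\triangle^0_{d,\Z}$ be the subset on which all $j_\alpha\ge1$. It
has $\binom{d-1}{n+1}$ elements, and this is the geometric genus $p_g$
of a smooth hypersurface of degree $d$ in $\CP^{n+1}$. For
$A\subset\CP^{n+1}$, put $A^o=A\cap(\C^*)^{n+1}$. Let
$g_0=\sum_\alpha|dz_\alpha/z_\alpha|^2$ be the invariant metric of
$(\C^*)^{n+1}$, and let $H_t$ be the normalization which acts on each
coordinate by
$$
z_\alpha\longmapsto |z_\alpha|^{1/\log t}\,\frac{z_\alpha}{|z_\alpha|}.
$$
We denote by $|\cdot|_t$ the pointwise norm of a form in the metric
$g_t=H_t^*(g_0)$. The following is the main theorem of \cite{LW}, with
``close'' and ``tends to zero'' replaced by uniform bounds.

\begin{mainthm}[Main Theorem]
Let $n\ge1$ and $d\ge n+2$. There are constants $C$, $t_0$ and a
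family of smooth hypersurfaces $V_t\subset\CP^{n+1}$, $t\ge t_0$, of
degree $d$, with open covers
$$
V_t=\bigcup_{i\in\triangle^0_{d,\Z}}U_{i,t}
$$
and bases $\{\Omega_{i,t}\}_{i\in\triangle^0_{d,\Z}}$ of
$H^{n,0}(V_t)$, such that the following hold for every $i$.
\begin{enumerate}
\item There are a smooth Calabi-Yau hypersurface
$Y_{i,t}\subset\CP^{n+1}$ and a diffeomorphism $\phi_{i,t}$ from
$U^o_{i,t}$ onto an open subset of $Y^o_{i,t}$ which moves points by a
$g_t$-distance at most $C/t$. In particular, after normalization by
$H_t$, the two open sets are within Hausdorff distance $C/t$.

\item $\Omega_{i,t}$ has no zero on $U_{i,t}$, and $Y_{i,t}$ has a
holomorphic volume form $\Omega_{Y_{i,t}}$ with
$$
|\phi_{i,t}^*\Omega_{Y_{i,t}}-\Omega_{i,t}|_t\le C/t
\quad\mbox{on } U^o_{i,t}.
$$

\item $|\Omega_{i,t}|_t\le C/t$ on all of $V^o_t\setminus U_{i,t}$,
and hence on $V_t\cap B$ for each compact
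$B\subset(\C^*)^{n+1}\setminus U_{i,t}$.
\end{enumerate}
\end{mainthm}

The bounds in (2) and (3) do not come from scaling the forms down. We
check in \S\ref{sec-size} that $\Omega_{i,t}$ has norm $1+O(1/t)$ at
some point of $U_{i,t}$, and that the relative error in (2) also tends
to zero uniformly.

The only earlier proof known to us is the one in \cite{LW}. It builds
the open sets from Mikhalkin's pairs-of-pants decomposition and
stratified fibration \cite{Mi03}, and compares them with $Y_{i,t}$
through a lift of the non-Archimedean amoeba. The forms are studied
separately near faces of each dimension and near the toric boundary,
and the required lattice subdivision is obtained from a long case
analysis.

We keep three choices made in \cite{LW}: a patchworking polynomial
\cite{Viro} with a quadratic weight, the basis of monomial residues,
and the truncated polynomials which define $Y_{i,t}$. The main change
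is the definition of the cover. A point will belong to $U_{i,t}$ when
\emph{every term which is large at that point survives the $i$-th
truncation}. This makes sense on the toric boundary too, and it makes
the non-vanishing of $\Omega_{i,t}$ automatic. It remains to know that
the exponents of the large terms are close together and linearly
independent. The first fact gives the covering, and the second gives
one gradient bound valid on the whole hypersurface.

The individual tools are known. Discarding small terms is the idea of
Mikhalkin's tropical localization \cite{Mi03}; see also Abouzaid
\cite{Ab}, and Yamamoto \cite{Ya16,Ya22}, who works with regions
defined by the nearly dominant monomials. Independence of the dominant
exponents is used near vertices in \cite{LW}. Our weight is the usual
lifting function of the alcoved triangulation \cite{LP},
\cite[\S1.1]{SS}. Rounding a midpoint up and down comes from discrete
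convex analysis \cite{FT,FM}, and $\phi_{i,t}$ is produced by the
familiar flow method, as in Moser \cite{Mo}. No result of these papers
is assumed. Apart from basic facts on ordinary differential equations,
we quote only the description of $H^{n,0}$ by residues.

Section \S\ref{sec-pre} fixes notation and states the key lemma. The
main theorem is deduced from it in \S\ref{sec-main}, and the lemma is
proved in \S\ref{sec-lem}.

\section{Preliminaries}\label{sec-pre}
The letters $c$ and $C$ denote positive constants which depend only on
$n$ and $d$ and may change from line to line. We always take $t\ge3$
large in terms of $n$ and $d$. Inequalities between vectors are meant
coordinatewise, and $\one=(1,\ldots,1)\in\Z^{n+2}$.

\subsection{Patchworking and large terms}
For $j\in\R^{n+2}$, put $s_0(j)=0$ and $s_a(j)=j_1+\cdots+j_a$ for
$1\le a\le n+1$. Our weight is the quadratic form
$$
v(j)=\sum_{0\le a<b\le n+1}\big(s_b(j)-s_a(j)\big)^2,
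$$
which does not depend on $d$. In homogeneous coordinates
$Z=(Z_0,\ldots,Z_{n+1})$, let
$$
m_j=t^{-v(j)}Z^j,\qquad F=\sum_{j\in\triangle_{d,\Z}}m_j,\qquad
V_t=\{F=0\}\subset\CP^{n+1}.
$$
The function $M=\max_{j\in\triangle_{d,\Z}}|m_j|$ is positive for
$Z\ne0$. At any point $p=[Z]$ of $\CP^{n+1}$, we define the set of
exponents of \emph{large terms} to be
$$
S(p)=\{j\in\triangle_{d,\Z}\,:\,|m_j(Z)|\ge 2M(Z)/t\}.
$$
It contains the exponent of every term of maximal modulus.

\subsection{The normalized metric}
On $(\C^*)^{n+1}$ we use the local coordinates
$w_\alpha=\log z_\alpha=x_\alpha+\sqrt{-1}\,\theta_\alpha$, where
$z_\alpha=Z_\alpha/Z_0$ and $1\le\alpha\le n+1$. They identify each
real tangent space with $\C^{n+1}$, and
$$
g_0=\sum_\alpha\big(dx_\alpha^2+d\theta_\alpha^2\big),\qquad
g_t=\sum_\alpha\big((\log t)^{-2}dx_\alpha^2+d\theta_\alpha^2\big).
$$
Thus $(\log t)^{-2}g_0\le g_t\le g_0$. As the norm of a complex valued
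form we take the maximum of its modulus on tuples of real unit tangent
vectors. (The other usual norms differ from this by bounded factors.)
Writing $|\cdot|_0$ for the norm in $g_0$, we have for an $n$-form
$\beta$ on any submanifold
\begin{equation}\label{eq-norm}
|\beta|_0\le|\beta|_t\le(\log t)^n|\beta|_0 .
\end{equation}

\subsection{Poincar\'e residues}\label{sec-res}
Let $\omega=dw_1\wedge\cdots\wedge dw_{n+1}$, and let
$X\subset\CP^{n+1}$ be a smooth hypersurface with reduced equation
$P=0$. We use the adjunction formula in the following classical form
\cite[Chapter 1]{GH}. The map
$$
Q\longmapsto\Res\Big(\frac{Z^{\one}Q}{P}\,\omega\Big)
$$
is an isomorphism from the homogeneous polynomials of degree
$\deg P-n-2$ onto $H^{n,0}(X)$, and the form attached to $Q$ vanishes
exactly on $X\cap\{Q=0\}$.

Suppose that $X^o$ is cut out by a Laurent polynomial $h$ whose
gradient $\nabla h=(\partial h/\partial w_\alpha)_{\alpha=1}^{n+1}$
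has no zero on $X^o$. By the definition of the residue,
\begin{equation}\label{eq-res}
\Res(\omega/h)(\tau_1,\ldots,\tau_n)
=\frac{\omega(\nu,\tau_1,\ldots,\tau_n)}{dh(\nu)}
\end{equation}
for vectors $\tau_1,\ldots,\tau_n$ tangent to $X^o$ and any vector
$\nu$ not tangent to it. Take for $\nu$ a $g_0$-unit normal, so that
$|dh(\nu)|=|\nabla h|$. The numerator is a determinant, and Hadamard's
inequality gives
\begin{equation}\label{eq-resnorm}
|\Res(\omega/h)|_0=1/|\nabla h|,
\end{equation}
the maximum being attained on every unitary basis of the tangent
space.

\subsection{Key lemma}
The property of $v$ on which the proof rests is the following.

\begin{lem}\label{lem-key}
For every $p\in\CP^{n+1}$,
\begin{enumerate}
\item any $j,j'\in S(p)$ satisfy $|j_\alpha-j'_\alpha|\le1$ for
$\alpha=0,\ldots,n+1$;
\item $S(p)$ is a linearly independent subset of $\R^{n+2}$.
\end{enumerate}
\end{lem}

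\noindent{\em Remark:} The arXiv version of \cite{LW} uses the weight
$v'(j)=\sum_{\alpha\ge1}j_\alpha^2+N^2$, where
$N=\sum_{\alpha\ge1}j_\alpha$. It equals $v$ when $n=1$. For $n\ge2$
it does not induce a triangulation, contrary to Lemma 2.5(1) there.
Indeed,
$$
v'(j)-(4N-2)=\sum_{\alpha\ge1}j_\alpha(j_\alpha-1)+(N-1)(N-2)
$$
is nonnegative on the lattice, and its lattice zeros span a cell with
$\binom{n+2}{2}$ vertices, an octahedron if $n=2$. This is why we use
a different weight.

\section{Proof of the main theorem}\label{sec-main}
We construct first the forms, then the open sets, and finally the maps
to the Calabi-Yau hypersurfaces. For $i\in\triangle^0_{d,\Z}$, let
$f_i$ be the Laurent polynomial $F/m_i$.

\begin{thm}\label{thm-form}
For large $t$ the hypersurface $V_t$ is smooth, and the forms
$$
\Omega_{i,t}=(\log t)^{-n}\Res(\omega/f_i),\qquad
i\in\triangle^0_{d,\Z},
$$
are a basis of $H^{n,0}(V_t)$. The zero set of $\Omega_{i,t}$ is
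$V_t\cap\{Z^{i-\one}=0\}$, and on $V_t^o$ we have
\begin{equation}\label{eq-grad}
|\nabla f_i|\ge c\,\frac{M}{|m_i|},\qquad
|\Omega_{i,t}|_t\le C\,\frac{|m_i|}{M}.
\end{equation}
\end{thm}

\begin{proof}
For a linearly independent set $S\subset\triangle_{d,\Z}$ and complex
numbers $a_j$, we have $|\sum_{j\in S}a_j\,j|\ge c\max_{j\in S}|a_j|$.
One constant serves for all $S$, as there are finitely many of them.
Now consider the vector
$$
\Big(Z_\alpha\frac{\partial F}{\partial Z_\alpha}\Big)_{\alpha=0}^{n+1}
=\sum_{j\in\triangle_{d,\Z}}m_j\,j\ \in\C^{n+2}
$$
at any point $p=[Z]$. By Lemma \ref{lem-key}(2), the sum over $S(p)$
has length at least $cM$. The remaining sum has length at most $CM/t$.
So for large $t$ the vector has length at least $cM/2$. In particular
$dF\ne0$ for $Z\ne0$, and $V_t$ is smooth.

The form $\Omega_{i,t}$ corresponds in \S\ref{sec-res} to a nonzero
multiple of $Q=Z^{i-\one}$, and these are all the monomials of degree
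$d-n-2$. This gives the basis and the zero sets.

On $V_t$ the entries of the above vector add up to zero by Euler's
identity. Deleting the entry $\alpha=0$ therefore changes its length
by a bounded factor. On $V_t^o$ the other entries form the vector
$m_i\nabla f_i$, which proves the first inequality. The second follows
from it by \eqref{eq-norm} and \eqref{eq-resnorm}.
\end{proof}

The simplex of size $n+2$ centered at $i\in\triangle^0_{d,\Z}$ has the
lattice points
$$
A_i=\{j\in\triangle_{d,\Z}\,:\,j\ge i-\one\}
=i-\one+\triangle_{n+2,\Z}.
$$

\begin{thm}\label{thm-set}
The sets
$$
U_{i,t}=\{p\in V_t\,:\,S(p)\subset A_i\},\qquad
i\in\triangle^0_{d,\Z},
$$
form an open cover of $V_t$. Moreover,
\begin{enumerate}
\item $\Omega_{i,t}$ has no zero on $U_{i,t}$;
\item $|\Omega_{i,t}|_t\le C/t$ on $V_t^o\setminus U_{i,t}$.
\end{enumerate}
\end{thm}

\begin{proof}
The set $U_{i,t}$ is open because it is given by the strict
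inequalities $|m_j|<2M/t$ for $j\notin A_i$. Given $p\in V_t$, let
$\ell\ge0$ be the coordinatewise minimum of $S(p)$. By Lemma
\ref{lem-key}(1), each $j\in S(p)$ satisfies $\ell\le j\le\ell+\one$.
So the coordinate sum of $\ell+\one$ is at least $d$, while that of
$\one$ is $n+2\le d$. Choose an integer vector $i$ with
$\one\le i\le\ell+\one$ and coordinate sum $d$. Then
$i\in\triangle^0_{d,\Z}$ and $j\ge\ell\ge i-\one$ for all $j\in S(p)$.
Hence $p\in U_{i,t}$.

At a point of $U_{i,t}$, a term of maximal modulus is nonzero and is
divisible by $Z^{i-\one}$. So $Z^{i-\one}\ne0$ there, which is (1).

If $p\in V_t$ and $i\in S(p)$, then $S(p)\subset A_i$ by Lemma
\ref{lem-key}(1). Therefore $|m_i|<2M/t$ on $V_t\setminus U_{i,t}$,
and (2) follows from \eqref{eq-grad}.
\end{proof}

\begin{proof}[Proof of the main theorem]
Only statement (1) and the estimate in (2) are left. Fix $i$, and put
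$k=i-\one$ and
$$
G=\sum_{j\in\triangle_{n+2,\Z}}t^{-v(k+j)}Z^j,\qquad Y_{i,t}=\{G=0\}.
$$
Since $v$ is quadratic, $v(k+j)-v(j)$ is an affine function of $j$.
Thus, up to a constant factor and a rescaling of the coordinates, $G$
is the polynomial $F$ for the degree $n+2$. By Theorem \ref{thm-form},
$Y_{i,t}$ is a smooth hypersurface of degree $n+2$, hence Calabi-Yau.

We join the two equations by setting
$$
r=\sum_{j\in\triangle_{d,\Z}\setminus A_i}\frac{m_j}{m_i},\qquad
h_\sigma=f_i-\sigma r\quad(0\le\sigma\le1).
$$
Then $h_0=f_i$ and $h_1=t^{v(i)}G/Z^{\one}$. By \S\ref{sec-res},
$$
\Omega_{Y_{i,t}}=(\log t)^{-n}\Res(\omega/h_1)
$$
is a holomorphic volume form on $Y_{i,t}$.

Let $p\in U^o_{i,t}$, and let $\mu$ be the value of $M/|m_i|$ at $p$.
Balls and $C^l$ norms will refer to $g_0$ and the coordinates $w$.
Each $m_j/m_i$ is a constant multiple of
$\exp\sum_{\alpha\ge1}(j_\alpha-i_\alpha)w_\alpha$, so its $C^2$ norm
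on the unit ball about $p$ is at most $C$ times its modulus at $p$.
That modulus is at most $\mu$, and is less than $2\mu/t$ if
$j\notin A_i$. On this ball we therefore have
$$
\|h_\sigma\|_{C^2}\le C\mu,\qquad \|r\|_{C^2}\le C\mu/t .
$$
Also $|\nabla h_0(p)|\ge c\mu$ by \eqref{eq-grad}. Hence there is a
radius $\rho\in(0,1)$, depending only on $n$ and $d$, such that
$|\nabla h_\sigma|\ge c\mu/2$ on the ball $B(p,\rho)$ for all $\sigma$
and all large $t$. The time dependent vector field
$$
\xi_\sigma=r\,\frac{\overline{\nabla h_\sigma}}{|\nabla h_\sigma|^2}
$$
then satisfies $\|\xi_\sigma\|_{C^1}\le C/t$ on $B(p,\rho)$, since the
factors $\mu$ cancel. Neither the field nor this bound depends on $p$.

Let $W$ be the union of the balls $B(p,\rho/2)$ over $p\in U^o_{i,t}$.
For large $t$, a trajectory starting in $B(p,\rho/2)$ stays in
$B(p,\rho)$ for $0\le\sigma\le1$. So the time one map $\phi$ of the
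flow is a diffeomorphism of $W$ onto an open subset of $(\C^*)^{n+1}$.
It moves points by at most $C/t$ in $g_0$, hence also in $g_t$, and
Gronwall's inequality gives $|D\phi-I|\le C/t$. Along a trajectory,
$$
\frac{d}{d\sigma}\,h_\sigma(w(\sigma))=-r+dh_\sigma(\xi_\sigma)=0,
$$
so $h_1\circ\phi=h_0$ on $W$. It follows that $\phi$ maps $V_t\cap W$
diffeomorphically onto $Y_{i,t}\cap\phi(W)$. Its restriction
$\phi_{i,t}$ to $U^o_{i,t}$ satisfies (1).

To compare the forms, let $\nu$ be a $g_0$-unit normal to $V_t$ at a
point of $U^o_{i,t}$. Apply \eqref{eq-res} to $h_0$ with the vector
$\nu$, and to $h_1$ with the vector $\phi_*\nu$. As
$dh_1(\phi_*\nu)=dh_0(\nu)$, we get
$$
(\phi_{i,t}^*\Omega_{Y_{i,t}}-\Omega_{i,t})(\tau_1,\ldots,\tau_n)
=\frac{(\phi^*\omega-\omega)(\nu,\tau_1,\ldots,\tau_n)}
{(\log t)^n\,dh_0(\nu)} .
$$
The form $\omega$ has constant coefficients, so
$|\phi^*\omega-\omega|_0\le C/t$. By \eqref{eq-norm},
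\begin{equation}\label{eq-compare}
|\phi_{i,t}^*\Omega_{Y_{i,t}}-\Omega_{i,t}|_t
\le\frac{C}{t\,|\nabla f_i|}.
\end{equation}
Since $|\nabla f_i|\ge c$ by \eqref{eq-grad}, this proves (2).
\end{proof}

\subsection{The size of the forms}\label{sec-size}
The following complement is not used in the proof above. It justifies
the comment made after the main theorem.

\begin{prop}\label{prop-size}
On $U^o_{i,t}$ we have
$$
|\phi_{i,t}^*\Omega_{Y_{i,t}}-\Omega_{i,t}|_t
\le \frac{C(\log t)^n}{t}\,|\Omega_{i,t}|_t,
$$
and $|\Omega_{i,t}|_t=1+O(1/t)$ at some point of $U^o_{i,t}$.
\end{prop}

\begin{proof}
By \eqref{eq-norm} and \eqref{eq-resnorm},
$1/|\nabla f_i|\le(\log t)^n|\Omega_{i,t}|_t$. So the first claim
follows from \eqref{eq-compare}.

For the second, let $e=(-1,1,0,\ldots,0)$. Start from the point with
coordinates $Z_\alpha=t^{(\partial_\alpha v)(i+e/2)}$, and multiply
$Z_1$ by $-\lambda$, where $1/2\le\lambda\le2$. Completing the square
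gives $m_j/m_i=(-\lambda)^{j_1-i_1}t^{-q(j)}$ with
$q(j)=v(j-i-e/2)-v(e/2)$. In terms of $y_a=s_a(j-i)$,
$$
q(j)=\sum_{b\ge1}y_b(y_b-1)+\sum_{1\le a<b}(y_b-y_a)^2 .
$$
This is zero for $j=i$ and $j=i+e$, and at least $1$ for all other
$j\in\triangle_{d,\Z}$. So $f_i=1-\lambda+O(1/t)$. Being real, it
vanishes for some $\lambda=1+O(1/t)$.

At this point of $V_t$, the gradient
$\nabla f_i=(-1,0,\ldots,0)+O(1/t)$ is real. The tangent space
therefore has a $g_0$-unitary basis of vectors in $\R^{n+1}$, and
these have $g_t$-length $1/\log t$. Hence the second inequality in
\eqref{eq-norm} is an equality for $\Omega_{i,t}$, and
$|\Omega_{i,t}|_t=1/|\nabla f_i|=1+O(1/t)$. By Theorem
\ref{thm-set}(2), the point lies in $U_{i,t}$ for large $t$.
\end{proof}

\section{Proof of the key lemma}\label{sec-lem}
The linear map $s=(s_0,\ldots,s_{n+1})$ identifies $\triangle_{d,\Z}$
with the set of integer sequences
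$$
0=s_0\le s_1\le\cdots\le s_{n+1}\le d .
$$
Let $j,j'\in S(p)$. Round all entries of $\frac12(s(j)+s(j'))$ up, or
all of them down. Both results are again sequences of this kind, so
they define $j^+,j^-\in\triangle_{d,\Z}$ with $j^++j^-=j+j'$. Put
$\delta=v(j)+v(j')-v(j^+)-v(j^-)$. Then
$$
4t^{-2}M^2\le|m_jm_{j'}|=t^{-\delta}|m_{j^+}m_{j^-}|\le t^{-\delta}M^2,
$$
and hence $\delta<2$.

Let $u=s(j-j')$ and $\varepsilon=s(j^+-j^-)$. Then
$\varepsilon_a\in\{0,1\}$ is the parity of $u_a$. By the parallelogram
law,
$$
2\delta=v(j-j')-v(j^+-j^-)
=\sum_{a<b}\big[(u_b-u_a)^2-(\varepsilon_b-\varepsilon_a)^2\big].
$$
Each bracket equals $(u_b-u_a)^2$ if $u_b-u_a$ is even, and
$(u_b-u_a)^2-1$ if it is odd. So it is nonnegative, and it is at least
$4$ when $|u_b-u_a|\ge2$. Since $2\delta<4$, we conclude that
\begin{equation}\label{eq-osc}
|u_b-u_a|\le1\quad\mbox{for all } a,b .
\end{equation}
Now $j_\alpha-j'_\alpha=u_\alpha-u_{\alpha-1}$ for $\alpha\ge1$, and
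$j_0-j'_0=u_0-u_{n+1}$. This proves (1).

As $u_0=0$, \eqref{eq-osc} also shows that $u$ or $-u$ is a
$0/1$-vector. We can therefore list $S(p)$ as
$j^{(0)},\ldots,j^{(l)}$ with $s(j^{(0)})\le\cdots\le s(j^{(l)})$. The
successive differences in this chain are nonzero $0/1$-vectors, and
their sum $s(j^{(l)}-j^{(0)})$ is a $0/1$-vector too. So they have
disjoint supports, and the vectors $j^{(b)}-j^{(b-1)}$, $1\le b\le l$,
are linearly independent. They all have coordinate sum $0$, whereas
$j^{(0)}$ has coordinate sum $d\ne0$. This proves (2). \qed

\end{document}
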